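\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{convention}{Convention}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathbb O}
\newcommand{\kk}{\mathbf k}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\Cg}{\mathscr C_{\g}}
\newcommand{\Co}{\mathscr C^0_{\g}}
\newcommand{\D}{\mathscr D}
\newcommand{\DD}{\mathcal D}
\newcommand{\de}{\mathfrak d}
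\newcommand{\La}{\Lambda}
\newcommand{\Li}{\Lambda^\infty}
\newcommand{\tLa}{\widetilde\Lambda}
\newcommand{\tp}{\widetilde p}
\newcommand{\hc}{\mathbin{\nabla}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bd}{\mathbf d}
\newcommand{\be}{\mathbf e}
\newcommand{\bi}{\mathbf i}
\newcommand{\bA}{\mathbf A}
\newcommand{\rr}{\mathbf r}
\newcommand{\sL}{\mathsf L}
\newcommand{\sS}{\mathsf S}
\newcommand{\sP}{\mathsf P}
\newcommand{\sV}{\mathsf V}
\newcommand{\al}{\alpha}
\newcommand{\Rren}{R^{\mathrm{ren}}}
\newcommand{\Runiv}{R^{\mathrm{univ}}}
\newcommand{\tle}{\trianglelefteq}
\newcommand{\tlt}{\vartriangleleft}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coker}{Coker}
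\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Deg}{Deg}
\DeclareMathOperator{\zero}{zero}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\JH}{JH}

\title[The optimal order in PBW theory]
{The optimal order in the PBW theory for quantum affine algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $U_q'(\g)$ be any quantum affine algebra. Kashiwara, Kim, Oh and Park attached standard modules to a complete duality datum and a reduced expression of the longest element, and proved their unitriangularity for the bi-lexicographic order. We determine the \emph{smallest} partial order for which unitriangularity holds. It is generated by explicit moves indexed by paths of positive roots, and it does not depend on the duality datum. The result holds for every strong duality datum and every sequence of simple roots, and its proof rests on a Jantzen sum formula. The order can be strictly smaller than Nakajima's order, already for the ordinary standard modules of type $G_2^{(1)}$. For sequences arising from a reduced expression, all the simple modules allowed by the order occur if and only if the sequence is alternating. We also show that two of these simple modules have no extensions unless they are comparable.
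\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $U_q'(\g)$ be a quantum affine algebra with generic parameter $q$. Its finite-dimensional integrable modules form a rigid monoidal category $\Cg$, whose study reduces to that of the subcategory $\Co$ of Hernandez and Leclerc (\cite{HL10}). Each simple module is the head of an ordinary standard module, that is, of a suitably ordered tensor product of fundamental modules (see \cite{Kas02}). In untwisted types, the other composition factors are lower for Nakajima's partial order. Their multiplicities are given by the geometry of quiver varieties in simply-laced types (\cite{Nak04}), and by a Kazhdan--Lusztig type algorithm in all classical types (\cite{FHOO22,FQ26}).

Kashiwara, Kim, Oh and Park found many more families of standard modules (\cite{PBW}). To a complete duality datum $\DD$ and a reduced expression of the longest element $w_0$ of the associated simply-laced Weyl group, they attached \emph{affine cuspidal modules} $\sS_k$ $(k\in\Z)$ and \emph{standard modules}
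\[
\sP(\ba)=\cdots\otimes\sS_1^{\otimes a_1}\otimes\sS_0^{\otimes a_0}\otimes\sS_{-1}^{\otimes a_{-1}}\otimes\cdots
\qquad(\ba\in\ZZ:=\Z_{\ge0}^{\oplus\Z}).
\]
Their main theorem (\cite[Theorems 6.10 and 6.12]{PBW}) says that the heads $\sV(\ba)$ of the $\sP(\ba)$ are the simple modules of $\Co$, and that any other composition factor $\sV(\bb)$ of $\sP(\ba)$ satisfies $\bb\prec\ba$ for the bi-lexicographic order. They later extended the theory, for complete duality data, to arbitrary sequences of simple roots (\cite{KKOP25}).

The bi-lexicographic order is far from sharp, and \cite[Remark 6.14]{PBW} asks how it compares with Nakajima's order. The latter has an analogue for any sequence, the \emph{dominance order} $\le$. Unitriangularity for orders of this kind is known for canonical bases of quantum groups (\cite{Bau12}) and for triangular bases of quantum cluster algebras (\cite{Qin17,Qin24}). This leaves the question of the best possible order. For reduced expressions adapted to a quiver, the answer on the quantum group side is the closure order on orbits of quiver representations (\cite{Lus90}). We are not aware of an earlier answer for general reduced expressions.

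\medskip

In this paper we answer the question in general. Our results are the following.
\begin{enumerate}[\rm(i)]
\item We define a combinatorial partial order $\tle$ on $\ZZ$, the \emph{linkage order}, and prove that it is the \emph{smallest} order for which the standard modules are unitriangular. This holds for every affine type, every strong duality datum and every sequence of simple roots. The linkage order is contained in the dominance order, and the inclusion can be strict.
\item For sequences arising from a reduced expression of $w_0$, we prove that $\sV(\bb)$ occurs in $\sP(\ba)$ for \emph{all} pairs $\bb\tle\ba$ if and only if adjacent vertices of the Dynkin diagram alternate in the sequence. For any sequence, the dominance order describes exactly the pairs which occur after a common translation.
\item We prove that $\Ext^1$ vanishes between standard and costandard modules with different labels. Hence $\sV(\ba)$ and $\sV(\bb)$ have no extensions unless $\ba$ and $\bb$ are comparable for $\tle$.
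\end{enumerate}

\medskip

We now give the statements in more detail. Let $\DD$ be a strong duality datum indexed by $J$, and let $\bi=(i_k)_{k\in\Z}$ be any sequence in $J$. For $j<k$, a \emph{root path} from $j$ to $k$ is a sequence $\gamma=(\gamma_j,\dots,\gamma_{k-1})$ of positive roots with $\gamma_j=\al_{i_j}$ and $\gamma_{k-1}=\al_{i_k}$ such that, for $j<l<k$,
\[
\text{either}\quad\gamma_l=s_{i_l}\gamma_{l-1},\qquad\text{or}\quad
\gamma_l=\gamma_{l-1}\ \text{ and }\ (\gamma_{l-1},\al_{i_l})=-1 .
\]
In the second case $l$ is called a \emph{fold}. With $\be_l$ the unit vectors, we set $\bd_\gamma=\be_j+\be_k-\sum_{l\text{ fold}}\be_l$. The linkage order is generated by the relations $\ba-\bd_\gamma\tlt\ba$ between elements of $\ZZ$. Our main theorem (Theorem~\ref{Thm: main}) states that
\[
[\sP(\ba)]=[\sV(\ba)]+\sum_{\bb\tlt\ba}m_{\ba,\bb}\,[\sV(\bb)],
\qquad\text{with $m_{\ba,\bb}>0$ whenever $\ba$ covers $\bb$.}
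\]
In particular, Nakajima's order is not optimal for the ordinary standard modules of type $G_2^{(1)}$ (Example~\ref{Ex: G2}).

The proof follows the route taken by Jantzen for Verma modules (\cite{Jan79}). Deforming the spectral parameters gives a filtration $\sP(\ba)\supset\sP^1(\ba)\supset\cdots$ with top layer $\sV(\ba)$, and we prove the sum formula
\[
\sum_{n\ge1}[\sP^n(\ba)]=\sum_{j<k}\ \sum_{\gamma\text{ from $j$ to $k$}}\sgn(\gamma)\,a_ja_k\,[\sP(\ba-\bd_\gamma)]
\]
with explicit signs (Theorem~\ref{Thm: sum}). Such filtrations were studied by Fujita and Hernandez (\cite{FH24}), following a note of Grojnowski. They conjectured that the filtrations quantize the Grothendieck ring, and proved this geometrically for simply-laced quantum loop algebras and for adapted reduced words; see also \cite{JL26} for a related filtration. We need only a first-order version of their idea, which we establish algebraically in all types: the cokernels of R-matrices define a Poisson bracket on the Grothendieck ring. We compute this bracket on affine cuspidal modules by means of the reflections of duality data. The root paths which appear in the answer were found by Elek and Lu in their formula for the Poisson structure on Bott--Samelson cells (\cite{EL21}), and our recursion is modelled on theirs.

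We do not compute the multiplicities $m_{\ba,\bb}$ or the higher extension groups, and we do not classify the sequences for which the linkage order equals the dominance order.

\smallskip

Section~\ref{Sec: prelim} collects the facts we use on R-matrices and duality data. In Section~\ref{Sec: coker}, we construct the bracket. In Section~\ref{Sec: paths}, we introduce the linkage order and compute the bracket of two affine cuspidal modules. In Section~\ref{Sec: main}, we prove the sum formula, the main theorem and the results in (ii). Section~\ref{Sec: ext} deals with extensions.

\section{Preliminaries}\label{Sec: prelim}

\begin{convention}\
\begin{enumerate}[\rm(i)]
\item We put $\delta(P)=1$ if the statement $P$ holds and $\delta(P)=0$ otherwise.
\item A simple module \emph{occurs} in $M$ if it is a composition factor of $M$. The set of isomorphism classes of such modules is denoted by $\JH(M)$.
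\item Statements of \cite{PBW} are numbered as in the arXiv version dated May 20, 2021.
\end{enumerate}
\end{convention}

\subsection{R-matrices and their invariants}

We follow \cite[Section 2]{PBW}. The algebra $U_q'(\g)$ has generators $e_i,f_i,K_i^{\pm1}$ over the algebraic closure $\kk$ of $\mathbb C(q)$, and $\Cg$ is the category of its finite-dimensional modules with a weight decomposition. The Grothendieck ring $K(\Cg)$ is commutative. For $M\in\Cg$, the affinization $M_z$ is $\kk[z^{\pm1}]\otimes M$, where the actions of $e_0$ and $f_0$ are multiplied by $z$ and $z^{-1}$. Its specialization at $\xi\in\kk^\times$ is $M_\xi$. The duals $\D^{\pm1}M$ come with evaluations $M\otimes\D M\to\one$ and $\D^{-1}M\otimes M\to\one$. We have $\D^2M\simeq M_{\tp}$, where $\tp$ is a fixed positive power of $q$. The subcategory $\Co$ is stable under subquotients, extensions, tensor products and duals. The head of $M\otimes N$ is written $M\hc N$. A simple module $M$ is \emph{real} if $M\otimes M$ is simple; all its tensor powers are then real and simple.

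The universal R-matrix $\Runiv_{M,N_z}$ is an isomorphism from $M\otimes N_z$ to $N_z\otimes M$ after extension of scalars to $\kk((z))$. It is functorial in $M$ and $N$, and
\begin{equation}\label{Eq: hexagon}
\begin{aligned}
\Runiv_{M\otimes M',N_z}&=(\Runiv_{M,N_z}\otimes1)(1\otimes\Runiv_{M',N_z}),\\
\Runiv_{M,(N\otimes N')_z}&=(1\otimes\Runiv_{M,N'_z})(\Runiv_{M,N_z}\otimes1).
\end{aligned}
\end{equation}
Set $\varphi(z)=\prod_{s\ge0}(1-\tp^{\,s}z)$. Let $\mathcal G\subset\kk((z))^\times$ be the group of finite products $f=cz^m\prod_a\varphi(az)^{\eta_a}$ with $c,a\in\kk^\times$ and $m,\eta_a\in\Z$. It carries the homomorphisms
\[
\Deg f=\sum_{s\le0}\eta_{\tp^{\,s}}-\sum_{s>0}\eta_{\tp^{\,s}},\qquad
\Deg^\infty f=\sum_{s\in\Z}\eta_{\tp^{\,s}} .
\]
Since $1-az=\varphi(az)/\varphi(\tp az)$, it contains $\kk(z)^\times$, and
\begin{equation}\label{Eq: Deg}
\Deg f=2\zero_{z=1}f,\qquad\Deg^\infty f=0\qquad\text{for }f\in\kk(z)^\times,
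\end{equation}
where $\zero_{z=1}$ is the order of vanishing at $z=1$.

Let $M$ and $N$ be simple. There is $c_{M,N}\in\mathcal G$, unique up to $\kk[z^{\pm1}]^\times$, such that $\Rren_{M,N}(z):=c_{M,N}\Runiv_{M,N_z}$ maps $M\otimes N_z$ to $N_z\otimes M$ and vanishes at no point of $\kk^\times$. We put $\rr_{M,N}=\Rren_{M,N}(1)$. The invariants of \cite{KKOP20} are
\begin{gather*}
\La(M,N)=\Deg c_{M,N},\qquad\Li(M,N)=\Deg^\infty c_{M,N},\\
\de(M,N)=\tfrac12\bigl(\La(M,N)+\La(N,M)\bigr),\qquad
\tLa(M,N)=\tfrac12\bigl(\La(M,N)-\Li(M,N)\bigr).
\end{gather*}
The pair $(M,N)$ is \emph{strongly unmixed} if $\de(\D^tM,N)=0$ for all $t\ge1$.

\begin{prop}\label{Prop: facts}
Let $L,M,N$ be simple modules in $\Cg$.
\begin{enumerate}[\rm(i)]
\item $\de$ and $\Li$ are symmetric, and they do not change when $\D$ is applied to both arguments. The composition $\Rren_{N,M}(z^{-1})\Rren_{M,N}(z)$ is a scalar which vanishes to order $\de(M,N)\ge0$ at $z=1$.
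\item We have
\[
\Li(M,N)=\sum_{t\in\Z}(-1)^t\de(\D^tM,N),\qquad
\tLa(M,N)=\sum_{t\ge1}(-1)^{t-1}\de(\D^tM,N).
\]
\item If $S$ occurs in $M\otimes N$, then
\[
\de(S,L)\le\de(M,L)+\de(N,L),\qquad\Li(S,L)=\Li(M,L)+\Li(N,L).
\]
\item Suppose that $M$ or $N$ is real. The image of $\rr_{M,N}$ is simple, and it is the head of $M\otimes N$ and the socle of $N\otimes M$. If $\de(M,N)=0$, then $M\otimes N\simeq N\otimes M$ is simple. If $\de(M,N)=1$, then $M\otimes N$ has length $2$.
\item If $L$ is real, then $(L\hc M)\hc\D L\simeq M$ and $\D^t(L\hc M)\simeq\D^tL\hc\D^tM$ for $t\in\Z$.
\item Let $M_1,\dots,M_r$ be real simple modules such that $(M_s,M_t)$ is strongly unmixed for $s<t$. Let $\rr\colon M_1\otimes\cdots\otimes M_r\to M_r\otimes\cdots\otimes M_1$ be the composition of the $\rr_{M_s,M_t}$ $(s<t)$ which first moves $M_1$ to the right, then $M_2$, and so on. The image of $\rr$ is simple, and it is the head of the source and the socle of the target.
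\end{enumerate}
\end{prop}

In \cite{PBW}, these are Propositions 2.11, 2.12 and 2.14 for (i), Proposition 2.16 for (ii), Proposition 2.13 for (iii), Proposition 2.6, Corollary 2.15 and Lemma 2.26 for (iv), Lemmas 2.7 and 2.23 for (v), and Lemmas 2.19 and 5.3 for (vi).

For a simple module $M$, let $\wt M$ be the function $\Li(M,-)$ on the simple modules of $\Cg$. The group generated by these functions has a symmetric bilinear form given by $(\wt M,\wt N)=-\Li(M,N)$. By Proposition~\ref{Prop: facts}\,(iii), this group grades the ring
\[
K:=\Q\otimes_\Z K(\Co).
\]
For homogeneous $x,y\in K$, we write $(x,y)$ for $(\wt x,\wt y)$.

\begin{theorem}\label{Thm: quoted}\
\begin{enumerate}[\rm(i)]
\item {\rm(\cite[Main Theorem 3]{KKOP24})} The ring $K(\Co)$ is a cluster algebra with an initial cluster formed by the classes of real simple modules $M_s$ such that $\de(M_s,M_t)=0$ for all $s,t$. In particular, $K$ is a domain and the $[M_s]$ generate its field of fractions.
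\item {\rm(Block decomposition, \cite{KKOP22})} If $M,N\in\Cg$ are simple and $\wt M\ne\wt N$, then $\Ext^1_{\Cg}(M,N)=0$.
\end{enumerate}
\end{theorem}

\subsection{Duality data and standard modules}

Let $\mathsf C=(c_{i,h})_{i,h\in J}$ be a simply-laced Cartan matrix of finite type, with simple roots $\al_i$, simple reflections $s_i$ and bilinear form $(\al_i,\al_h)=c_{i,h}$. A \emph{strong duality datum} is a family $\DD=\{\sL_i\}_{i\in J}$ of real simple modules in $\Co$ such that
\begin{equation}\label{Eq: strong}
\de(\D^t\sL_i,\sL_h)=
\begin{cases}\delta(t=\pm1)&\text{if }i=h,\\ -c_{i,h}\,\delta(t=0)&\text{if }i\ne h.\end{cases}
\end{equation}
Then $\Li(\sL_i,\sL_h)=-c_{i,h}$. The reflection $\mathscr S_h\DD=\{\sL_i'\}_{i\in J}$ is defined by
\begin{equation}\label{Eq: refl}
\sL'_h=\D\sL_h,\qquad\sL'_i=\sL_h\hc\sL_i\ \text{ if }c_{i,h}=-1,\qquad\sL_i'=\sL_i\ \text{ if }c_{i,h}=0 .
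\end{equation}
It is a bijection on the isomorphism classes of strong duality data with Cartan matrix $\mathsf C$ (\cite[Section 5.3 and Proposition 5.9]{PBW}).

\emph{For the rest of the paper, we fix a strong duality datum $\DD$ and an arbitrary sequence $\bi=(i_k)_{k\in\Z}$ in $J$.} We define strong duality data $\DD_k=\{\sL_{i,k}\}_{i\in J}$ and the \emph{affine cuspidal modules} $\sS_k$ by
\[
\DD_1=\DD,\qquad\DD_{k+1}=\mathscr S_{i_k}\DD_k,\qquad
\sS_k=\sL_{i_k,k}\simeq\D^{-1}\sL_{i_k,k+1}\qquad(k\in\Z).
\]
We write $k^+$ for the smallest $l>k$ with $i_l=i_k$, when there is one.

Let $\ell$ be the length of $w_0$, and define $i^*$ by $\al_{i^*}=-w_0\al_i$. We say that $\bi$ \emph{arises from a reduced expression} if $s_{i_1}\cdots s_{i_\ell}=w_0$ and $i_{k+\ell}=i_k^*$ for all $k$. Any $\ell$ consecutive terms then form a reduced expression of $w_0$. In this case, \cite[Proposition 5.10]{PBW} shows that the $\sS_k$ are the affine cuspidal modules of \cite[Definition 5.6]{PBW}. In particular, $\sS_{k+\ell}\simeq\D\sS_k$.

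\begin{lemma}\label{Lem: unmixed}
The pair $(\sS_k,\sS_j)$ is strongly unmixed for $j<k$. If $j^+$ exists, then $\de(\sS_{j^+},\sS_j)\le1$.
\end{lemma}

\begin{proof}
Consider the inequalities
\[
\de(\D^t\sL_{i,l},\sS_j)\le\delta(t=0\text{ and }i=i_j)\qquad(i\in J).
\]
For $l=j+1$ and all $t\ge0$, they follow from \eqref{Eq: strong}. By \eqref{Eq: refl} and Proposition~\ref{Prop: facts}\,(iii), the inequalities with $t\ge1$ pass from $l$ to $l+1$. So do those with $t=0$, provided that $i_l\ne i_j$. Taking $(i,l)=(i_k,k)$ and $(i,l)=(i_j,j^+)$ gives the two assertions.
\end{proof}

For $\ba=(a_k)\in\ZZ=\Z_{\ge0}^{\oplus\Z}$, the \emph{standard module} $\sP(\ba)$ is the tensor product of the $\sS_k^{\otimes a_k}$ in decreasing order of $k$. The \emph{costandard module} $\sP^\vee(\ba)$ is their tensor product in increasing order. The pairs $(\sS_k^{\otimes a_k},\sS_j^{\otimes a_j})$ with $j<k$ are strongly unmixed by Lemma~\ref{Lem: unmixed} and Proposition~\ref{Prop: facts}\,(iii). Hence $\sP(\ba)$ has a simple head $\sV(\ba)$, which is also the socle of $\sP^\vee(\ba)$. We set
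\[
x_k=[\sS_k]\in K,\qquad x^{\ba}=\prod_kx_k^{a_k}=[\sP(\ba)]=[\sP^\vee(\ba)].
\]

\section{Cokernels of R-matrices}\label{Sec: coker}

\subsection{Lattices}

Let $\OO$ be the local ring of $\kk[z]$ at $z=1$, and put $\pi=z-1$. A \emph{lattice} is an $\OO\otimes U_q'(\g)$-module which has a weight decomposition and is free of finite rank over $\OO$. Tensor products of lattices are taken over $\OO$, and we write $\overline A=A/\pi A\in\Cg$. An \emph{isogeny} is an injective homomorphism $\phi\colon A\to B$ between lattices of the same rank. Its cokernel belongs to $\Cg$, and we set
\[
\dv\phi=[\Coker\phi]\in K(\Cg).
\]
The \emph{layers} $\pi^sC/\pi^{s+1}C$ of $C=\Coker\phi$ are quotients of $\overline B$. Thus $\JH(C)\subset\JH(\overline B)$.

\begin{lemma}\label{Lem: div}
Let $\phi\colon A\to B$ be an isogeny.
\begin{enumerate}[\rm(i)]
\item $\dv$ is additive under composition, and $\dv(f\cdot\mathrm{id}_A)=(\zero_{z=1}f)[\overline A]$ for non-zero $f\in\OO$.
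\item For a lattice $A'$, we have $\dv(\phi\otimes\mathrm{id}_{A'})=\dv(\mathrm{id}_{A'}\otimes\phi)=[\overline{A'}]\dv\phi$.
\item If $A$ and $B$ have finite filtrations whose successive quotients are lattices, and $\phi$ induces isogenies $\phi_s$ between these quotients, then $\dv\phi=\sum_s\dv\phi_s$.
\item Let $\overline A^{\,n}$ be the image of $\phi^{-1}(\pi^nB)$ in $\overline A$. Then $\overline A^{\,1}$ is the kernel of the induced map $\overline A\to\overline B$, and $\sum_{n\ge1}[\overline A^{\,n}]=\dv\phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertions (i) and (iii) follow from the snake lemma. Put $C=\Coker\phi$. The layers of $C\otimes_\OO A'$ are the tensor products of the layers of $C$ with $\overline{A'}$, and likewise on the other side. This gives (ii).

The first part of (iv) is clear. Let $C_n\subset C$ be the kernel of $\pi^n$. The map $a\mapsto\pi^{-n}\phi(a)$ sends $\phi^{-1}(\pi^nB)$ onto $C_n$. It sends $a$ into $C_{n-1}$ if and only if $\pi^{-1}\phi(a)\in\phi(A)$, that is, $a\in\pi A$. Hence $\overline A^{\,n}\simeq C_n/C_{n-1}$ for $n\ge1$.
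\end{proof}

For $M\in\Cg$ and $m\in\Z$, let $M\{m\}$ be the lattice $\OO\otimes M$, where the actions of $e_0$ and $f_0$ are multiplied by $z^m$ and $z^{-m}$. For simple $M,N$ and $m\ne n$, we have an isogeny
\begin{equation}\label{Eq: isogeny}
\Rren_{M,N}(z^{n-m})\colon M\{m\}\otimes N\{n\}\longrightarrow N\{n\}\otimes M\{m\},
\end{equation}
whose reduction modulo $\pi$ is $\rr_{M,N}$.

\begin{lemma}\label{Lem: Theta}
The class $\Theta(M,N)$ of the cokernel of \eqref{Eq: isogeny} does not depend on $(m,n)$. Moreover:
\begin{enumerate}[\rm(i)]
\item $\Theta(M,N)+\Theta(N,M)=\de(M,N)[M][N]$. In particular, $\Theta(M,N)=0$ if $\de(M,N)=0$.
\item If $M$ or $N$ is real and $\de(M,N)=1$, then $\Theta(M,N)=[N\hc M]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiplying the actions of $e_0$ and $f_0$ by $z^{-m}$ and $z^m$ does not change the layers of the cokernel. So we may assume $m=0$. The isogeny for $(0,n)$ is the base change of the one for $(0,1)$ along $z\mapsto z^n$. This endomorphism of $\OO$ is flat, sends $\pi$ to a uniformizer and induces the identity on $\kk$. Hence it does not change the layers either.

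Assertion (i) follows from Proposition~\ref{Prop: facts}\,(i) and Lemma~\ref{Lem: div}\,(i). If $\de(M,N)=1$, then the cokernel is killed by $\pi$, again by Proposition~\ref{Prop: facts}\,(i). It is therefore $\Coker\rr_{M,N}$, which is $N\hc M$ by Proposition~\ref{Prop: facts}\,(iv).
\end{proof}

\subsection{A bracket on the Grothendieck ring}

We define a $\Q$-bilinear map $\ang{\ ,\ }\colon K\times K\to K$ by
\[
\ang{[M],[N]}=\Theta(M,N)-\tLa(M,N)[M][N]\qquad\text{for simple }M,N\in\Co.
\]
This element is homogeneous of weight $\wt M+\wt N$. By Proposition~\ref{Prop: facts}\,(ii),
\begin{equation}\label{Eq: unmixed bracket}
\ang{[M],[N]}=\Theta(M,N)\qquad\text{if $(M,N)$ is strongly unmixed.}
\end{equation}

\begin{prop}\label{Prop: Leibniz}
The bracket $\ang{\ ,\ }$ is a derivation in each variable.
\end{prop}

\begin{proof}
Let $M,M',N$ be simple. Put $c=c_{M,N}c_{M',N}$ and $\lambda=\tLa(M,N)+\tLa(M',N)$. By \eqref{Eq: hexagon}, the map $\phi=c\,\Runiv_{M\otimes M',N_z}$ is the composition of $1\otimes\Rren_{M',N}(z)$ and $\Rren_{M,N}(z)\otimes1$. Thus it is an isogeny from $(M\otimes M')\{0\}\otimes N\{1\}$ to $N\{1\}\otimes(M\otimes M')\{0\}$, and
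\[
\dv\phi=\Theta(M,N)[M']+[M]\Theta(M',N).
\]
By functoriality, $\phi$ respects the filtrations given by a composition series of $M\otimes M'$. On the quotient corresponding to a composition factor $S$, it induces $(c/c_{S,N})\Rren_{S,N}(z)$. As $\rr_{S,N}\ne0$, the function $c/c_{S,N}$ lies in $\OO$. By \eqref{Eq: Deg}, it vanishes to order $\lambda-\tLa(S,N)$ at $z=1$. Summing over the composition factors with multiplicities, we obtain
\[
\dv\phi=\sum_S\Bigl(\Theta(S,N)+\bigl(\lambda-\tLa(S,N)\bigr)[S][N]\Bigr)
=\ang{[M][M'],[N]}+\lambda[M][M'][N].
\]
Comparing the two expressions gives the Leibniz rule in the first variable. The same argument with the second identity in \eqref{Eq: hexagon} gives it in the second variable.
\end{proof}

\begin{prop}\label{Prop: Jacobi}
The operation $\{x,y\}=\frac12(\ang{x,y}-\ang{y,x})$ is a Poisson bracket on $K$. For homogeneous $x,w,y\in K$, we have
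\begin{equation}\label{Eq: Jacobi}
\ang{x,\ang{w,y}}=\ang{\ang{x,w},y}-\ang{\ang{x,y},w}-(w,y)\,w\ang{x,y}.
\end{equation}
\end{prop}

\begin{proof}
The operation $\{\ ,\ \}$ is a skew-symmetric biderivation, so it extends to the field of fractions of $K$. The cyclic sum of $\{x,\{w,y\}\}$ is a derivation in each of its three variables. For the modules $M_s$ of Theorem~\ref{Thm: quoted}\,(i), Lemma~\ref{Lem: Theta}\,(i) gives $\{[M_s],[M_t]\}\in\Q[M_s][M_t]$. Hence the cyclic sum vanishes on any three of the $[M_s]$. Since they generate the field, the Jacobi identity holds.

Lemma~\ref{Lem: Theta}\,(i) also gives $\ang{x,y}+\ang{y,x}=-(x,y)xy$. Hence $\ang{x,y}=\{x,y\}-\frac12(x,y)xy$, and
\begin{align*}
\ang{\ang{x,w},y}={}&\{\{x,w\},y\}-\tfrac12(x,w)\,x\{w,y\}-\tfrac12(w,y)\,y\ang{x,w}\\
&-\tfrac12(x,w)\,w\{x,y\}-\tfrac12(x,y)\,y\{x,w\}+\tfrac14(x,w)(x,y)\,xwy .
\end{align*}
The second line is symmetric in $w$ and $y$. Using the Jacobi identity, we get
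\[
\ang{\ang{x,w},y}-\ang{\ang{x,y},w}=\ang{x,\{w,y\}}-\tfrac12(w,y)\bigl(y\ang{x,w}-w\ang{x,y}\bigr).
\]
Substituting $\{w,y\}=\ang{w,y}+\frac12(w,y)wy$ and applying the Leibniz rule yields \eqref{Eq: Jacobi}.
\end{proof}

\section{Root paths and affine cuspidal modules}\label{Sec: paths}

\subsection{The linkage order}

Choose $\epsilon\colon J\to\{\pm1\}$ taking opposite values on adjacent vertices. Let $\be_k$ $(k\in\Z)$ be the standard basis of $\Z^{\oplus\Z}$.

\begin{definition}[cf.\ \cite{EL21}]\label{Def: path}
Let $j<k$. A \emph{root path} from $j$ to $k$ is a sequence $\gamma=(\gamma_j,\dots,\gamma_{k-1})$ of positive roots with $\gamma_j=\al_{i_j}$ and $\gamma_{k-1}=\al_{i_k}$ such that each $l$ with $j<l<k$ satisfies one of the following:
\begin{enumerate}[\rm(a)]
\item $\gamma_l=s_{i_l}\gamma_{l-1}$,
\item $\gamma_l=\gamma_{l-1}$ and $(\gamma_{l-1},\al_{i_l})=-1$. In this case $l$ is called a \emph{fold}.
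\end{enumerate}
We denote the set of these paths by $\Gamma(j,k)$, and the set of folds of $\gamma$ by $F(\gamma)$. We put
\[
\bd_\gamma=\be_j+\be_k-\sum_{l\in F(\gamma)}\be_l,\qquad
\sgn(\gamma)=\epsilon(i_j)\epsilon(i_k)(-1)^{n(\gamma)},
\]
where $n(\gamma)$ is the number of $l$ with $j<l<k$ and $\gamma_l=\gamma_{l-1}+\al_{i_l}$.
\end{definition}

A root path is determined by $j$, $k$ and its folds, hence by $\bd_\gamma$. If $l^+$ exists, the constant sequence $\al_{i_l}$ is a root path from $l$ to $l^+$. Its vector $\bd_\gamma$ is
\[
\bA_l:=\be_l+\be_{l^+}+\sum_{l<m<l^+}c_{i_l,i_m}\be_m .
\]
The $\bA_l$ are linearly independent, as their first non-zero entries are in different places.

\begin{definition}
Let $\ba,\bb\in\ZZ$.
\begin{enumerate}[\rm(i)]
\item {\rm(Linkage order)} We write $\bb\tle\ba$ if there are $\ba=\ba_0,\ba_1,\dots,\ba_r=\bb$ in $\ZZ$ $(r\ge0)$ such that each $\ba_{s-1}-\ba_s$ equals $\bd_\gamma$ for some root path $\gamma$.
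\item {\rm(Dominance order)} We write $\bb\le\ba$ if $\ba-\bb\in\sum_l\Z_{\ge0}\bA_l$.
\item {\rm(Bi-lexicographic order)} We write $\bb\prec\ba$ if $\ba\ne\bb$ and the first and the last non-zero entries of $\ba-\bb$ are positive.
\end{enumerate}
\end{definition}

\begin{lemma}\label{Lem: order}\
\begin{enumerate}[\rm(i)]
\item For $\gamma\in\Gamma(j,k)$, we have $\bd_\gamma=\sum_{j\le l<k}v_l\bA_l$, where $v_l$ is the coefficient of $\al_{i_l}$ in $\gamma_l$. Here $l^+$ exists whenever $v_l\neq0$.
\item The relation $\tle$ is a partial order, and $\bb\tlt\ba\Rightarrow\bb<\ba\Rightarrow\bb\prec\ba$.
\item For each $\ba\in\ZZ$, there are only finitely many $\bb\tle\ba$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $\gamma_m=0$ for $m<j$ and for $m\ge k$. Then $\gamma_m=s_{i_m}\gamma_{m-1}+(\bd_\gamma)_m\al_{i_m}$ for every $m\in\Z$. Writing $\gamma_m=\sum_ig_{m,i}\al_i$, we get $g_{m,i}=g_{m-1,i}$ for $i\ne i_m$, and
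\[
(\bd_\gamma)_m=g_{m,i_m}+g_{m-1,i_m}+\sum_{i\ne i_m}c_{i,i_m}\,g_{m,i}.
\]
Since $\gamma_{j-1}=\gamma_k=0$, the first relation shows that $g_{m,i}=v_l$ if $i=i_l$ and $l\le m<l^+$, and that $g_{m,i}=0$ if there is no such $l$. So the right-hand side is the $m$-th entry of $\sum_lv_l\bA_l$.

(ii) follows from (i), because the first and the last non-zero entries of each $\bA_l$ are positive.

(iii) If $\ba$ is supported in an interval, then so is any $\bb\tle\ba$. Moreover $\sum_k2^kb_k\le\sum_k2^ka_k$, since $\sum_m2^m(\bd_\gamma)_m>0$ for every $\gamma$.
\end{proof}

\subsection{The bracket of two affine cuspidal modules}

For $i\in J$ and $l\in\Z$, we define a derivation of $K$ by
\[
\partial_{i,l}(x)=\ang{x,[\D^{-1}\sL_{i,l}]}.
\]

\begin{lemma}\label{Lem: recursion}
Let $l\in\Z$ and $h=i_l$.
\begin{enumerate}[\rm(i)]
\item $\partial_{i,l}(x_l)=\delta(i=h)$ for $i\in J$, and $\partial_{h,l}(x_m)=0$ for $m>l$.
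\item If $c_{i,h}=0$, then $\partial_{i,l}=\partial_{i,l+1}$.
\item If $c_{i,h}=-1$, then $\partial_{i,l}=[\partial_{i,l+1},\partial_{h,l+1}]+x_l\,\partial_{i,l+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{Eq: strong}, the pair $(\sS_l,\D^{-1}\sL_{i,l})$ is strongly unmixed and its invariant $\de$ is $\delta(i=h)$. By Lemma~\ref{Lem: unmixed}, the pair $(\sS_m,\D^{-1}\sS_l)$ is strongly unmixed and its invariant $\de$ is $0$. Since $\D^{-1}\sS_l\hc\sS_l\simeq\one$, the assertions follow from \eqref{Eq: unmixed bracket} and Lemma~\ref{Lem: Theta}.

(ii) is immediate from \eqref{Eq: refl}.

(iii) By \eqref{Eq: refl} and Proposition~\ref{Prop: facts}\,(v), we have $\sL_{i,l}\simeq\sL_{i,l+1}\hc\sL_{h,l+1}$. Hence
\[
\D^{-1}\sL_{i,l}\simeq N\hc\sS_l,\qquad\text{where }N=\D^{-1}\sL_{i,l+1}.
\]
By \eqref{Eq: strong} for $\DD_{l+1}$, the pair $(\sS_l,N)$ is strongly unmixed, $\de(\sS_l,N)=1$ and $(x_l,[N])=-1$. Thus $[\D^{-1}\sL_{i,l}]=\ang{x_l,[N]}$ by Lemma~\ref{Lem: Theta}\,(ii). Now apply \eqref{Eq: Jacobi} with $w=x_l$ and $y=[N]$, noting that $\ang{-,x_l}=\partial_{h,l+1}$ and $\ang{-,[N]}=\partial_{i,l+1}$.
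\end{proof}

We solve this recursion in the split semisimple Lie algebra over $\Q$ with Cartan matrix $\mathsf C$ and Chevalley generators $E_i,F_i$. Let $\n$ be the subalgebra generated by the $E_i$. It has a basis of root vectors $u_\beta$, indexed by the positive roots, such that
\[
u_{\al_i}=\epsilon(i)E_i,\qquad[E_i,u_\beta]=u_{\beta+\al_i}\quad\text{whenever $\beta+\al_i$ is a root.}
\]
This is part of Lusztig's canonical basis of the adjoint representation (see \cite[Section 5]{Geck17}).

For $h\in J$, let $\n_h$ be the ideal of $\n$ spanned by the $u_\beta$ with $\beta\ne\al_h$. It is stable under the automorphism
\[
\tau_h=\exp(\ad F_h)\exp(-\ad E_h)\exp(\ad F_h).
\]
This automorphism fixes $u_\beta$ if $(\beta,\al_h)=0$. If $(\beta,\al_h)=-1$, it sends $u_\beta$ to $-u_{\beta+\al_h}$ and $u_{\beta+\al_h}$ to $u_\beta$. For $l\in\Z$ and $h=i_l$, let $T_l$ be the $K$-linear endomorphism of $K\otimes\n$ which kills $E_h$ and equals $\tau_h\exp(x_l\ad E_h)$ on $\n_h$. Explicitly,
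\begin{equation}\label{Eq: T}
T_lu_\beta=\begin{cases}
0&\text{if }\beta=\al_h,\\
u_{s_h\beta}&\text{if }(\beta,\al_h)\in\{0,1\},\\
x_lu_\beta-u_{s_h\beta}&\text{if }(\beta,\al_h)=-1.
\end{cases}
\end{equation}

\begin{theorem}\label{Thm: two}
The elements $x_k$ $(k\in\Z)$ are algebraically independent. For $j<k$, we have
\[
\Theta(\sS_k,\sS_j)=\ang{x_k,x_j}=\sum_{\gamma\in\Gamma(j,k)}\sgn(\gamma)\prod_{l\in F(\gamma)}x_l .
\]
\end{theorem}

\begin{proof}
Fix $k$. Put $\mathcal A_l=\Q[x_l,\dots,x_k]\subset K$ for $l\le k$, and $\mathcal A_{k+1}=\Q$. By Lemma~\ref{Lem: recursion}\,(i), the derivation $\partial_{i_l,l}$ kills $\mathcal A_{l+1}$ and sends $x_l$ to $1$. Hence $x_l$ is transcendental over $\mathcal A_{l+1}$, which proves the first assertion.

By descending induction on $l\le k+1$, we construct Lie algebra homomorphisms
\[
\rho_l\colon\n\to\Der(\mathcal A_l)\qquad\text{with}\quad\rho_l(E_i)=\partial_{i,l}|_{\mathcal A_l}\quad(i\in J).
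\]
We take $\rho_{k+1}=0$. Suppose that $\rho_{l+1}$ is constructed, and put $h=i_l$. We extend $\rho_{l+1}$ by $\Q[x_l]$-linearity to a homomorphism from $\Q[x_l]\otimes\n$ to the $\Q[x_l]$-linear derivations of $\mathcal A_l=\mathcal A_{l+1}[x_l]$. Define
\begin{equation}\label{Eq: rho}
\rho_l(E_h)=\frac{\partial}{\partial x_l},\qquad\rho_l(u)=\rho_{l+1}(T_lu)\quad(u\in\n_h).
\end{equation}
This is a homomorphism on $\n_h$, since $T_l$ is. For $u\in\n_h$, the derivative of $T_lu$ with respect to $x_l$ is $T_l[E_h,u]$. Hence $[\rho_l(E_h),\rho_l(u)]=\rho_l([E_h,u])$, and $\rho_l$ is a homomorphism on $\n$. By \eqref{Eq: T},
\[
T_lE_i=E_i\ \text{ if }c_{i,h}=0,\qquad T_lE_i=[E_i,E_h]+x_lE_i\ \text{ if }c_{i,h}=-1.
\]
So Lemma~\ref{Lem: recursion} shows that $\rho_l(E_i)$ and $\partial_{i,l}$ agree on $x_l$ and on $\mathcal A_{l+1}$ for every $i\in J$. This completes the induction.

For $l\le k$, let $\lambda_l$ be the $K$-linear form on $K\otimes\n$ with $\lambda_l(u)=\rho_l(u)x_k$ for $u\in\n$. By \eqref{Eq: rho}, $\lambda_k$ takes the coefficient of $E_{i_k}$, and $\lambda_l=\lambda_{l+1}\circ T_l$ for $l<k$. As $\sS_j\simeq\D^{-1}\sL_{i_j,j+1}$, we obtain
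\[
\ang{x_k,x_j}=\lambda_{j+1}(E_{i_j})=\lambda_k(T_{k-1}\cdots T_{j+1}E_{i_j}).
\]
Expanding by \eqref{Eq: T} gives the stated sum over root paths. It equals $\Theta(\sS_k,\sS_j)$ by \eqref{Eq: unmixed bracket} and Lemma~\ref{Lem: unmixed}.
\end{proof}

\begin{example}\label{Ex: small}\
\begin{enumerate}[\rm(i)]
\item Let $\mathsf C$ be of type $A_2$ and $\bi=(\dots,1,2,1,2,\dots)$. The vectors $\bd_\gamma$ are $\be_j+\be_{j+2}-\be_{j+1}$ and $\be_j+\be_{j+3}$ $(j\in\Z)$, and all signs are $+1$.
\item Let $\mathsf C$ be of type $A_3$ and $(i_1,\dots,i_5)=(1,2,3,2,1)$. There are two root paths from $1$ to $5$: the constant one, and $(\al_1,\al_1+\al_2,\al_1+\al_2,\al_1)$. Hence $\Theta(\sS_5,\sS_1)=x_2x_4-x_3$.
\end{enumerate}
\end{example}

\section{Composition factors of standard modules}\label{Sec: main}

\subsection{The sum formula}

\begin{theorem}\label{Thm: sum}
For $\ba\in\ZZ$, there is a finite filtration $\sP(\ba)\supset\sP^1(\ba)\supset\sP^2(\ba)\supset\cdots$ by submodules such that $\sP(\ba)/\sP^1(\ba)\simeq\sV(\ba)$ and
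\begin{equation}\label{Eq: sum}
\sum_{n\ge1}[\sP^n(\ba)]=\sum_{\substack{j<k\\ a_ja_k\ne0}}\ \sum_{\gamma\in\Gamma(j,k)}\sgn(\gamma)\,a_ja_k\,[\sP(\ba-\bd_\gamma)].
\end{equation}
\end{theorem}

\begin{proof}
Put $M_k=\sS_k^{\otimes a_k}$. Let $A$ and $B$ be the tensor products of the lattices $M_k\{k\}$ with $a_k\neq0$, in decreasing and in increasing order of $k$ respectively. Composing the isogenies \eqref{Eq: isogeny} in the order specified in Proposition~\ref{Prop: facts}\,(vi), we get an isogeny $\phi\colon A\to B$. Its reduction $\sP(\ba)\to\sP^\vee(\ba)$ has image $\sV(\ba)$. Let $\sP^n(\ba)$ be the submodule $\overline A^{\,n}$ of Lemma~\ref{Lem: div}\,(iv). Then $\sP(\ba)/\sP^1(\ba)\simeq\sV(\ba)$, and Lemma~\ref{Lem: div} gives
\[
\sum_{n\ge1}[\sP^n(\ba)]=\dv\phi=\sum_{j<k,\ a_ja_k\ne0}\Theta(M_k,M_j)\prod_{l\ne j,k}x_l^{a_l}.
\]
By \eqref{Eq: unmixed bracket} and Proposition~\ref{Prop: Leibniz},
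\[
\Theta(M_k,M_j)=\ang{x_k^{a_k},x_j^{a_j}}=a_ja_k\,x_k^{a_k-1}x_j^{a_j-1}\ang{x_k,x_j}.
\]
The formula now follows from Theorem~\ref{Thm: two}.
\end{proof}

\subsection{Optimal unitriangularity}

We say that $\ba$ \emph{covers} $\bb$ if $\bb\tlt\ba$ and there is no $\bc$ with $\bb\tlt\bc\tlt\ba$. The following is the main theorem of the paper.

\begin{theorem}\label{Thm: main}
Let $U_q'(\g)$ be of arbitrary affine type, let $\DD$ be a strong duality datum in $\Co$, and let $\bi\in J^\Z$.
\begin{enumerate}[\rm(i)]
\item The modules $\sV(\ba)$ $(\ba\in\ZZ)$ are pairwise non-isomorphic, and
\[
[\sP(\ba)]=[\sV(\ba)]+\sum_{\bb\tlt\ba}m_{\ba,\bb}[\sV(\bb)]\qquad\text{with }m_{\ba,\bb}\in\Z_{\ge0}.
\]
\item If $\ba$ covers $\bb$, then $m_{\ba,\bb}>0$.
\item The linkage order is the transitive closure of the relation ``$\sV(\bb)$ occurs in $\sP(\ba)$''. Thus the formula in {\rm(i)} holds for a partial order on $\ZZ$ if and only if that order contains $\tle$.
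\end{enumerate}
\end{theorem}

\begin{proof}
(i) We claim that each composition factor of $\sP^1(\ba)$ is isomorphic to $\sV(\bb)$ for some $\bb\tlt\ba$. By Lemma~\ref{Lem: order}\,(iii), we may use induction on $\tle$. Such a factor has a positive coefficient on the left-hand side of \eqref{Eq: sum}. So it occurs in $\sP(\ba-\bd_\gamma)$ for some $\gamma$ with $\ba-\bd_\gamma\in\ZZ$. By induction, it is $\sV(\bb)$ with $\bb\tle\ba-\bd_\gamma\tlt\ba$. This proves the claim.

Let $\Omega\subset\ZZ$ be a finite set which is closed under going down for $\tle$. By the claim, the span of the $[\sV(\bb)]$ with $\bb\in\Omega$ contains the $x^{\ba}$ with $\ba\in\Omega$. These are linearly independent by Theorem~\ref{Thm: two}. Hence the $[\sV(\bb)]$ with $\bb\in\Omega$ are distinct. Any two elements of $\ZZ$ lie in such a set $\Omega$, so (i) follows.

(ii) We have $\bb=\ba-\bd_\gamma$ for a unique root path $\gamma$, say from $j$ to $k$. Let $\gamma'\ne\gamma$ be a root path with $\ba-\bd_{\gamma'}\in\ZZ$. Then $\bb\ne\ba-\bd_{\gamma'}\tlt\ba$. As $\ba$ covers $\bb$, we do not have $\bb\tle\ba-\bd_{\gamma'}$. By (i), $\sV(\bb)$ does not occur in $\sP(\ba-\bd_{\gamma'})$, and it occurs once in $\sP(\bb)$. Its coefficient on the right-hand side of \eqref{Eq: sum} is therefore $\sgn(\gamma)a_ja_k\ne0$. Hence it occurs in some $\sP^n(\ba)$.

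(iii) By Lemma~\ref{Lem: order}\,(iii), any relation $\bb\tlt\ba$ can be refined to a chain of covers. So (iii) follows from (i) and (ii).
\end{proof}

When $\DD$ is complete and $\bi$ arises from a reduced expression, the $\sV(\ba)$ are all the simple modules of $\Co$ by \cite[Theorem 6.10]{PBW}. In view of Lemma~\ref{Lem: order}\,(ii), Theorem~\ref{Thm: main} is then the sharpest form of \cite[Theorem 6.12]{PBW}.

\begin{corollary}
The module $\sP(\ba)$ is simple if and only if $\Gamma(j,k)=\emptyset$ for all $j<k$ with $a_ja_k\ne0$.
\end{corollary}

\begin{proof}
Both conditions say that $\ba$ is minimal for $\tle$.
\end{proof}

The dominance order also has an exact meaning for composition factors.

\begin{corollary}\label{Cor: stable}
Let $\ba,\bb\in\ZZ$. Then $\bb\le\ba$ if and only if $\sV(\bb+\bc)$ occurs in $\sP(\ba+\bc)$ for some $\bc\in\ZZ$.
\end{corollary}

\begin{proof}
The ``if'' part follows from Theorem~\ref{Thm: main}\,(i) and Lemma~\ref{Lem: order}\,(ii). For the converse, let $\mathcal M$ be the set of pairs $(\ba,\bb)$ such that $\sV(\bb)$ occurs in $\sP(\ba)$. Inverting the formula in Theorem~\ref{Thm: main}\,(i) gives $[\sV(\bb)]\in x^{\bb}+\sum_{\bc<\bb}\Z x^{\bc}$. Hence $\sV(\bb+\bb')$ occurs in $\sV(\bb)\otimes\sV(\bb')$ for all $\bb,\bb'$, and $\mathcal M$ is closed under addition.

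By Lemma~\ref{Lem: order} and the linear independence of the $\bA_l$, the element $\be_l+\be_{l^+}$ covers $\be_l+\be_{l^+}-\bA_l$. So this pair belongs to $\mathcal M$. Now suppose that $\ba-\bb=\sum_lv_l\bA_l$ with $v_l\ge0$, and put $\bc=\sum_lv_l(\be_l+\be_{l^+})$. Then $(\bc,\bc-\ba+\bb)\in\mathcal M$. Adding $(\ba,\ba)$ gives the assertion.
\end{proof}

The translation by $\bc$ cannot be omitted, even after taking the transitive closure.

\begin{example}\label{Ex: G2}
Let $\mathsf C$ be of type $D_4$ with central vertex $2$, and let $\bi$ arise from the reduced expression $(s_1s_2s_3s_2s_4s_2)^2$. Then
\[
\bA_l=\begin{cases}\be_l+\be_{l+6}-\be_{l+1}-\be_{l+3}-\be_{l+5}&\text{for odd }l,\\
\be_l+\be_{l+2}-\be_{l+1}&\text{for even }l.\end{cases}
\]
Put $\ba=\be_1+\be_9$ and $\bb=\be_4+\be_6$. We have $\ba-\bb=\bA_1+\bA_2+\bA_3+\bA_6$, so $\bb<\ba$.

A root path from $1$ to $9$ goes from $\al_1$ to $\al_3$. The coefficient of $\al_3$ can change only at $l=3$, and that of $\al_4$ only at $l=5$. This forces
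\[
\gamma=(\al_1,\ \al_1+\al_2,\ \theta,\ \theta,\ \theta,\ \theta,\ \al_2+\al_3,\ \al_3),\qquad\theta=\al_1+\al_2+\al_3,
\]
whose only fold is $5$. Hence $\be_5$ is the only element strictly below $\ba$ in the linkage order, and $\bb\ntrianglelefteq\ba$.

This reduced expression is adapted to a Q-datum of type $G_2^{(1)}$. For the corresponding duality datum, the $\sS_k$ are the fundamental modules and the $\bA_l$ are the exponents of the monomials $A_{i,a}$ which define Nakajima's order (see \cite{FO21} and \cite[Proposition 6.4]{PBW}). Thus Nakajima's order is not optimal for the ordinary standard modules of type $G_2^{(1)}$.
\end{example}

\subsection{The converse of unitriangularity}

\emph{In this subsection, we assume that $\bi$ arises from a reduced expression.} For $k\ge j+\ell$, we have $\sS_k\simeq\D\sS_{k-\ell}$. So Lemmas~\ref{Lem: unmixed} and \ref{Lem: Theta} give $\Theta(\sS_k,\sS_j)=\delta(k=j+\ell)$. By Theorem~\ref{Thm: two},
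\begin{equation}\label{Eq: long}
\text{$\Gamma(j,k)=\emptyset$ for $k>j+\ell$, and $\Gamma(j,j+\ell)$ is a single path without folds.}
\end{equation}

We call $\bi$ \emph{alternating} if, for all $h,h'$ with $c_{h,h'}=-1$, the letter $h$ appears between any two occurrences of $h'$. In this case any $\ell$ consecutive terms form a reduced expression adapted to a quiver: orient each edge towards the end which appears first.

\begin{theorem}\label{Thm: converse}
The following conditions are equivalent:
\begin{enumerate}[\rm(a)]
\item for all $\ba,\bb\in\ZZ$, the module $\sV(\bb)$ occurs in $\sP(\ba)$ if and only if $\bb\tle\ba$,
\item the sequence $\bi$ is alternating.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $\bi$ is not alternating. Every letter appears infinitely often in both directions, so there are $l<m<m^+<l^+$ with $c_{i_l,i_m}=-1$. For $\ba=\be_l+\be_{l^+}$, we have a chain
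\[
\ba-\bA_l-\bA_m\ \tlt\ \ba-\bA_l\ \tlt\ \ba
\]
in $\ZZ$. But $\sP(\ba)$ has length at most $2$ by Lemma~\ref{Lem: unmixed} and Proposition~\ref{Prop: facts}\,(iv). Hence (a) fails.

Suppose now that $\bi$ is alternating. Let $\gamma\in\Gamma(j,k)$ and $\bc=\be_j+\be_k-\bd_\gamma$. We claim that
\begin{equation}\label{Eq: JH}
\JH(\sP(\bc))\subset\JH(\sP(\be_j+\be_k)).
\end{equation}
If $k\ge j+\ell$, then $k=j+\ell$ and $\bc=0$ by \eqref{Eq: long}, and $\one$ is a submodule of $\D\sS_j\otimes\sS_j$.

Assume $k<j+\ell$, and let $\ZZ'$ be the set of elements of $\ZZ$ supported in $[j,j+\ell-1]$. The duality functor of $\DD_j$, defined on the modules over the quiver Hecke algebra of type $\mathsf C$, is exact and monoidal and preserves simplicity. It sends the cuspidal modules of the reduced expression $s_{i_j}\cdots s_{i_{j+\ell-1}}$ to $\sS_j,\dots,\sS_{j+\ell-1}$ (\cite[Proposition 4.3, Theorem 4.10 and Proposition 5.10]{PBW}). So for $\ba,\bb\in\ZZ'$, the multiplicity of $\sV(\bb)$ in $\sP(\ba)$ equals the corresponding multiplicity for the quiver Hecke algebra.

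As this reduced expression is adapted to a quiver, the elements $\ba\in\ZZ'$ label the orbits $\mathcal O_{\ba}$ in the representation spaces of that quiver. The multiplicity is the total dimension of the stalk, at a point of $\mathcal O_{\ba}$, of the intersection cohomology complex of $\overline{\mathcal O_{\bb}}$ (\cite[Sections 9 and 10]{Lus90} and \cite{VV11}; see also \cite{Kato14}). It is non-zero if and only if $\mathcal O_{\ba}\subset\overline{\mathcal O_{\bb}}$. Hence the relation ``$\sV(\bb)$ occurs in $\sP(\ba)$'' is transitive on $\ZZ'$. Since $\ZZ'$ is closed under going down for $\tle$, Theorem~\ref{Thm: main} shows that this relation coincides with $\tle$ on $\ZZ'$. This proves \eqref{Eq: JH}.

The set $\JH(M\otimes N)$ is the union of the $\JH(S\otimes N)$ for $S\in\JH(M)$. So if $\ba$ and $\ba-\bd_\gamma$ lie in $\ZZ$, tensoring the modules in \eqref{Eq: JH} with $\sP(\ba-\be_j-\be_k)$ gives $\JH(\sP(\ba-\bd_\gamma))\subset\JH(\sP(\ba))$. Therefore $\JH(\sP(\bb))\subset\JH(\sP(\ba))$ whenever $\bb\tle\ba$. Together with Theorem~\ref{Thm: main}\,(i), this gives (a).
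\end{proof}

\begin{remark}\
\begin{enumerate}[\rm(i)]
\item The comparison of multiplicities in this proof is valid for every reduced expression of $w_0$. The graded multiplicities for the quiver Hecke algebra are the coefficients of the dual PBW basis in the dual canonical basis (\cite{VV11,Kato14}). Hence, in types $ADE$, the restriction of $\tle$ to $\Z_{\ge0}^{[1,\ell]}$ is the smallest order for which this transition matrix is unitriangular.
\item Concerning the question in \cite[Remark 6.14]{PBW}, the orders $\prec$ and $<$ never agree on the block of the trivial module. Indeed, for $\ba=\be_0+\be_{3\ell}$ we have $\wt\sV(\ba)=0$ and $0\prec\ba$. Write
\[
\ba=(\be_0+\be_\ell)-(\be_\ell+\be_{2\ell})+(\be_{2\ell}+\be_{3\ell}).
\]
By \eqref{Eq: long} and Lemma~\ref{Lem: order}\,(i), the coefficient of $\bA_\ell$ in $\ba$ is $-1$. So $0\not\le\ba$.
\end{enumerate}
\end{remark}

\section{Extensions}\label{Sec: ext}

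In this section, the sequence $\bi$ is again arbitrary. All extension groups are taken in $\Cg$.

\begin{lemma}\label{Lem: generic}
For $X,Y,X',Y'\in\Cg$, the dimension of $\Ext^1(X\otimes Y_\xi,\,Y'_\xi\otimes X')$ is finite, and it is constant for $\xi$ outside a finite subset of $\kk^\times$.
\end{lemma}

\begin{proof}
An extension splits as a weight-graded vector space. It is then described by the off-diagonal blocks of the $e_i$ and $f_i$. The defining relations of $U_q'(\g)$ impose finitely many linear equations on these blocks, and a change of splitting modifies the blocks by a coboundary. Thus the group is the middle cohomology of a three-term complex of finite-dimensional spaces, whose differentials are Laurent polynomials in $\xi$. Their ranks are constant outside a finite set.
\end{proof}

\begin{theorem}\label{Thm: ext}
If $\ba\ne\bb$, then $\Ext^1(\sP(\ba),\sP^\vee(\bb))=0$.
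\end{theorem}

\begin{proof}
Let $m$ be the smallest index with $a_m\ne b_m$. Write $\sP(\ba)=X\otimes Y$ and $\sP^\vee(\bb)=Y'\otimes X'$, where $Y,Y'$ collect the factors $\sS_j$ with $j\le m$, and $X,X'$ collect the others. Put
\[
d(\xi)=\dim\Ext^1(X\otimes Y_\xi,\,Y'_\xi\otimes X').
\]
We have to show that $d(1)=0$.

By Lemma~\ref{Lem: unmixed} and Proposition~\ref{Prop: facts}\,(iv), we have $\sS_k\otimes\D^{-t}\sS_j\simeq\D^{-t}\sS_j\otimes\sS_k$ for $j\le m<k$ and $t\ge1$. The adjunctions given by duals extend to $\Ext^1$, because tensor products are exact. Hence, for $t\ge0$,
\begin{align*}
\Ext^1(X\otimes\D^{-t}Y,\ \D^{-t}Y'\otimes X')
&\simeq\Ext^1(\D^{-t-1}Y'\otimes X,\ X'\otimes\D^{-t-1}Y)\\
&\simeq\Ext^1(X\otimes\D^{-t-1}Y',\ \D^{-t-1}Y\otimes X').
\end{align*}
The same holds with $Y$ and $Y'$ exchanged. Applying this an even number of times gives $d(1)=d(\tp^{\,-s})$ for all $s\ge0$. By Lemma~\ref{Lem: generic}, $d(1)$ is the generic value of $d$. So it suffices to find infinitely many $\xi$ with $d(\xi)=0$.

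For simple $M$ and $N$, we may take $c_{M,N_\xi}(z)=c_{M,N}(\xi z)$ and $c_{M_\xi,N_\xi}=c_{M,N}$. Hence $\Li(M_\xi,N_\xi)=\Li(M,N)$, and $\Li(M,N_\xi)=0$ for $\xi$ outside finitely many cosets of $\tp^{\,\Z}$. So there are infinitely many $\xi$ such that $\Li(\sS_k,(\sS_m)_\xi)=0$ for all the factors $\sS_k$ of $X$ and $X'$. For such a $\xi$, let $S$ occur in $X\otimes Y_\xi$ and let $S'$ occur in $Y'_\xi\otimes X'$. By Proposition~\ref{Prop: facts}\,(iii) and the choice of $m$,
\[
\Li(S,(\sS_m)_\xi)-\Li(S',(\sS_m)_\xi)=(a_m-b_m)\Li(\sS_m,\sS_m)=-2(a_m-b_m)\ne0 .
\]
Thus $\Ext^1(S,S')=0$ by Theorem~\ref{Thm: quoted}\,(ii), and therefore $d(\xi)=0$.
\end{proof}

\begin{corollary}
Suppose that $\ba\ntrianglelefteq\bb$. Then
\[
\Ext^1(\sP(\ba),\sV(\bb))=0\qquad\text{and}\qquad
\Ext^1(\sV(\ba),\sV(\bb))\simeq\Hom(\sP^1(\ba),\sV(\bb)).
\]
In particular, $\Ext^1(\sV(\ba),\sV(\bb))=0$ unless $\ba$ and $\bb$ are comparable for the linkage order.
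\end{corollary}

\begin{proof}
By Theorem~\ref{Thm: main}\,(i), the head $\sV(\ba)$ of $\sP(\ba)$ does not occur in $\sP^\vee(\bb)$. Hence $\Hom(\sP(\ba),\sP^\vee(\bb)/\sV(\bb))=0$. So $\Ext^1(\sP(\ba),\sV(\bb))$ embeds into $\Ext^1(\sP(\ba),\sP^\vee(\bb))$, which vanishes by Theorem~\ref{Thm: ext}. Since also $\Hom(\sP(\ba),\sV(\bb))=0$, the isomorphism follows by applying $\Hom(-,\sV(\bb))$ to
\[
0\to\sP^1(\ba)\to\sP(\ba)\to\sV(\ba)\to0 .
\]
If $\Hom(\sP^1(\ba),\sV(\bb))\neq0$, then $\bb\tlt\ba$ by Theorem~\ref{Thm: main}\,(i).
\end{proof}

\end{document}
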